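\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\DE}{D\hspace*{-0.4mm}E}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ps}{\mathsf{s}}
\newcommand{\pc}{\mathsf{c}}
\newcommand{\pn}{\mathsf{n}}
\newcommand{\brend}{\hfill$\triangleleft$}

\title{Efficiency of pattern-based independence tests:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baringhaus and Gr\"ubel (2026) determined the local exact Bahadur efficiencies
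of six consistent tests of independence that count patterns of length four.
Their proof uses a large deviation theorem of Nikitin and Ponikarov, a spectral
analysis of each test, and a perturbation argument for multiple eigenvalues.
We replace these by Sanov's theorem and an elementary inequality for relative
entropy. The argument is the same for all six tests. It also shows that the exact
efficiency exists at every alternative of the model close to independence, where
for three of the tests only bounds were given. The kernels of the tests are
computed by hand from the three ways of pairing four points, which also gives
a short derivation of the limiting null distributions.
\end{abstract}

\section{Introduction}\label{sec:intro}

Any dependence between two continuous random variables can be detected from the
relative positions of four observations at a time. This goes back to
Yanagimoto~\cite{Yana} and underlies the test of Bergsma and Dassios~\cite{BD}.
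Working on quasirandom permutations, Chan et al.~\cite{Chan} listed all sets of
patterns of length four whose total frequency characterizes independence.
Baringhaus and Gr\"ubel~\cite{BG} compared the resulting tests. Their main
theorem \cite[Theorem~16]{BG} expresses the local exact Bahadur efficiency of any
two of them through the associated integral operators. We give a simpler proof of
this theorem, in a somewhat stronger form.

To define the tests, let $Z_i=(X_i,Y_i)$, $i\in\bN$, be independent and
identically distributed in $S=[0,1]^2$, with uniform marginals. The hypothesis of
independence says that their distribution is the uniform distribution $P_0$
on~$S$. The rank vectors $Q_n$ of $X_1,\ldots,X_n$ and $R_n$ of $Y_1,\ldots,Y_n$
belong to the symmetric group $\bS_n$, and $\Pi_n=R_n\circ Q_n^{-1}$ is the
\emph{pattern} of $Z_1,\ldots,Z_n$. For $A\subset\bS_4$ let $t(A,\Pi_n)$ be the
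proportion of four-point subsamples whose pattern lies in~$A$. With the sets
$B,C,D,E,F$ of Table~\ref{tab:perm}, the tests reject for large values of
\begin{equation}\label{eq:tests}
 T_n^A=\begin{cases} t(A,\Pi_n)-\#A/24, & A\in\{B,C,F\},\\
                     \#A/24-t(A,\Pi_n), & A\in\{D,E\},\end{cases}
 \qquad\quad T_n^{\DE}=T_n^D+T_n^E .
\end{equation}

Under the hypothesis these are degenerate $U$-statistics, and Bahadur efficiency
depends on their large deviations. The rate is the value of a constrained entropy
minimization; see~\cite{GOR} for the general principle and the role of continuity
of the rate, and~\cite{KKRW} for permutations. Nikitin and Ponikarov~\cite{NP}
treat this problem by solving its Euler--Lagrange equation with analytic
operators in Banach spaces; the method is also described in
\cite[Section~3]{Nik}. Their theorem requires the largest eigenvalue to be simple.
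Accordingly, \cite{BG} first determines the six spectra. The theorem then applies
to $B$, $F$ and $\DE$, and the other three statistics are enclosed between
perturbed statistics to which it applies.

We do not solve the minimization problem, as only two properties of its value are
needed. The first is its behavior at~$0$. This follows on splitting a density of
small entropy into a part controlled in $L^2$ and a part negligible in $L^1$, a
device known from kinetic theory~\cite{BGL}. The second is continuity, which holds
because the mean of the statistic has no local maximum near~$P_0$. Multiplicities
enter neither argument. For quadratic statistics, local limits of large deviation
rates were obtained earlier by Jeurnink and Kallenberg~\cite{JK}, using
finite-dimensional approximation.

Section~\ref{sec:basics} contains notation and the textbook results that we use.
In Section~\ref{sec:distr} we compute the operators and recover the limiting null
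distributions of \cite[Theorems~4 and~10]{BG}. Section~\ref{sec:eff} proves the
efficiency theorem; from Section~\ref{sec:distr} it needs
Proposition~\ref{prop:kernels} only. No result of \cite{BG} or \cite{NP} is used.
The other notions of efficiency discussed in~\cite{BG} are not considered here.

\section{Notation and background}\label{sec:basics}

We write $\|\cdot\|_p$ for $L^p$-norms, $\|\nu\|=|\nu|(S)$ for the total variation
norm of a signed measure, and $f\mu$ for the measure with $\mu$-density~$f$.
Further, $\bZ_*=\bZ\setminus\{0\}$, and $a\sim b$ means $a/b\to1$.

\subsection{Permutations and pairings}

The set $\{1,2,3,4\}$ has three partitions into pairs: the separated pairing
$\ps=12|34$, the crossing pairing $\pc=13|24$, and the nested pairing $\pn=14|23$.
Each $\pi\in\bS_4$ permutes them. Table~\ref{tab:perm} sorts $\bS_4$ by this
action and shows that
\begin{equation}\label{eq:sets}
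 B=\{\pi:\pi\ps=\ps\},\quad C=\{\pi:\pi\pc=\pc\},\quad
 D=\{\pi:\pi\ps=\pc\},\quad E=\{\pi:\pi\pc=\ps\}.
\end{equation}
For $B$ this is essentially the definition in~\cite{BD}. Going through the six
rows we also find
\begin{equation}\label{eq:F}
 3\bigl(1_F-\tfrac12\bigr)=1_B+1_C-1_D-1_E-\tfrac12\sgn .
\end{equation}

\begin{table}[ht]
\centering
\begin{tabular}{ccccl}
\hline
$\pi$ & $\pi\ps$ & $\pi\pc$ & $\sgn\pi$ & contained in\\
\hline
1234,\ 2143,\ 3412,\ 4321 & $\ps$ & $\pc$ & $+$ & $B,C,F$\\
1243,\ 2134,\ 3421,\ 4312 & $\ps$ & $\pn$ & $-$ & $B,F$\\
1432,\ 2341,\ 3214,\ 4123 & $\pn$ & $\pc$ & $-$ & $C,F$\\
1324,\ 2413,\ 3142,\ 4231 & $\pc$ & $\ps$ & $-$ & $D,E$\\
1342,\ 2431,\ 3124,\ 4213 & $\pc$ & $\pn$ & $+$ & $D$\\
1423,\ 2314,\ 3241,\ 4132 & $\pn$ & $\ps$ & $+$ & $E$\\
\hline
\end{tabular}
\caption{The five pattern sets and the action of $\bS_4$ on pairings}
\label{tab:perm}
\end{table}

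\subsection{$U$-statistics}\label{subsec:U}

Let $h:S^4\to\bR$ be bounded, measurable and symmetric, and let $U_n$ be the
average of $h$ over the four-point subsamples of $Z_1,\ldots,Z_n$. For finite
signed measures put
\[
 [\nu_1,\nu_2,\nu_3,\nu_4]=\int h\,d(\nu_1\otimes\nu_2\otimes\nu_3\otimes\nu_4),
 \qquad \Phi(\mu)=[\mu,\mu,\mu,\mu].
\]
If the observations have distribution $\mu$, then $U_n\to\Phi(\mu)$ in
probability. With $\hat\mu_n$ the empirical measure, the $V$-statistic is
$V_n=\Phi(\hat\mu_n)$. A fraction of at most $6/n$ of all index quadruples contain
a repetition, so
\begin{equation}\label{eq:UV}
 |U_n-V_n|\le 12\|h\|_\infty/n .
\end{equation}
The bracket is symmetric, multilinear, and bounded by
$\|h\|_\infty\prod_i\|\nu_i\|$. Hence, uniformly over probability measures $\mu$
and $\mu+\nu$,
\begin{equation}\label{eq:taylor}
 \Phi(\mu+\nu)=\Phi(\mu)+4[\nu,\mu,\mu,\mu]+6[\nu,\nu,\mu,\mu]+O(\|\nu\|^3).
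\end{equation}

Let $K$ be the compact self-adjoint operator on $L^2(P_0)$ with kernel
$h_2(z_1,z_2)=\int h(z_1,z_2,\cdot,\cdot)\,dP_0^2$. The form
$\langle Kf,g\rangle=[fP_0,gP_0,P_0,P_0]$ makes sense for all $f,g\in L^1(P_0)$.
We call $h$ \emph{degenerate} if $K1=0$. In that case \eqref{eq:taylor} gives, for
every probability density $1+f$,
\begin{equation}\label{eq:quad}
 \Phi\bigl((1+f)P_0\bigr)=6\langle Kf,f\rangle+O(\|f\|_1^3).
\end{equation}
If $h$ is degenerate and $K\ne0$, then under the hypothesis
\cite[Section~5.5.2]{Serfling}
\begin{equation}\label{eq:limit}
 nU_n\ \to\ \sum\nolimits_i\rho_i(\xi_i^2-1)\quad\text{in distribution},
\end{equation}
where the $\xi_i$ are independent standard normal variables and the
\emph{weights} $\rho_i$ are the non-zero eigenvalues of $6K$, repeated according
to multiplicity.

Each $T_n^A$ is a $U$-statistic with kernel $h^A=T_4^A$, which we set to $0$ if
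there are ties. This kernel is locally constant outside the closed null set of
ties. We write $K(A)$ for its operator.

\subsection{Relative entropy}

Let $\eta(x)=(1+x)\log(1+x)-x$ for $x\ge-1$, with $\eta(-1)=1$. The relative
entropy of a probability measure $\mu=(1+f)P_0$ is
\[
 H(\mu)=\int\log(1+f)\,d\mu=\int\eta(f)\,dP_0 ,
\]
and $H(\mu)=\infty$ if $\mu$ has no density. Give the probability measures on $S$
the weak topology. Sanov's theorem \cite[Theorem~6.2.10]{DZ} states that the sets
$\{H\le r\}$, $r<\infty$, are compact, and that for every Borel set $\Gamma$ all
limit points of $-\frac1n\log P_0(\hat\mu_n\in\Gamma)$ lie between the infimum of
$H$ over the closure of $\Gamma$ and its infimum over the interior of~$\Gamma$.

\section{Limiting null distributions}\label{sec:distr}

All six operators are built from one family. For $0\le a\le1$ let $G_a$ be the
operator on $L^2[0,1]$ with kernel
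\[
 g_a(u,v)=\tfrac12(u-v)^2-\tfrac12|u-v|+\tfrac1{12}+a\,\ell(u)\ell(v),
 \qquad \ell(u)=u-\tfrac12 .
\]
The kernels $g_1$ and $g_0$ are those of the Cram\'er--von Mises and the Watson
statistic. We have $G_a1=0$, so $G_a$ maps into the space $\bH$ of functions with
integral~$0$. For $f\in\bH$ put $W(u)=\int_0^uf(v)\,dv$. Then $W(0)=W(1)=0$ and
$\langle f,\ell\rangle=-\int_0^1W$, and differentiation under the integral gives
\begin{equation}\label{eq:deriv}
 (G_af)'=(1-a)\int_0^1W\;-\;W .
\end{equation}
The space $\bH\otimes\bH$ consists of the functions in $L^2(P_0)$ that integrate
to $0$ in each variable separately.

The formulas in the next proposition are due to \cite{NWD} for $B$ and
to~\cite{BG} otherwise. (In the display in~\cite{BG} the labels $D$ and $E$ are
interchanged, which does not affect the theorems.) In~\cite{BG} they come from
convolving conditional distributions on $\bS_4$. We use instead the symmetry in
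the two unconditioned observations, an idea that also appears in~\cite{EZ}.

\begin{proposition}\label{prop:kernels}
We have
\begin{gather*}
 K(B)=6\,G_1\otimes G_1,\qquad K(C)=24\,G_0\otimes G_0,\qquad
 K(F)=18\,G_{1/3}\otimes G_{1/3},\\
 K(D)=12\,G_1\otimes G_0,\qquad K(E)=12\,G_0\otimes G_1,\qquad
 K(\DE)=K(D)+K(E).
\end{gather*}
In all six cases $h^A$ is degenerate, and $\langle K(A)q,q\rangle>0$ for every
non-zero $q\in\bH\otimes\bH$.
\end{proposition}

\begin{proof}
For pairings $\sigma,\tau$ we have $\Pi_4\sigma=\tau$ if and only if
$Q_4^{-1}\sigma=R_4^{-1}\tau$. Given $Z_1,Z_2$, these two random pairings are
independent. They equal $\ps$ with probabilities $p=p_\sigma(X_1,X_2)$ and
$p'=p_\tau(Y_1,Y_2)$, where $p_\sigma(u,v)$ is the probability that the ranks of
$u,v$ among $u,v,X_3,X_4$ form a pair of~$\sigma$. For each of them the other two
values are equally likely, by symmetry in the indices $3$ and~$4$. Thus
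\[
 P_0(\Pi_4\sigma=\tau\mid Z_1,Z_2)=pp'+\tfrac12(1-p)(1-p')
   =\tfrac13+\tfrac16(3p-1)(3p'-1).
\]
For $u<v$ we have $p_\ps(u,v)=u^2+(1-v)^2$ and $p_\pc(u,v)=2(v-u)(1-v+u)$, that
is, $3p_\ps-1=6g_1$ and $3p_\pc-1=-12g_0$. By \eqref{eq:tests} and \eqref{eq:sets}
this settles $B,C,D,E$ and $\DE$. Exchanging $Y_3$ and $Y_4$ reverses
$\sgn\Pi_4$, whose conditional mean is therefore~$0$. So \eqref{eq:F} gives
\[
 3K(F)=K(B)+K(C)+K(D)+K(E)=6\,(G_1+2G_0)\otimes(G_1+2G_0),
\]
and $G_1+2G_0=3G_{1/3}$.

Degeneracy follows from $G_a1=0$. For non-zero $f\in\bH$ the function $W$ is not
constant, so \eqref{eq:deriv} and integration by parts give
\begin{equation}\label{eq:form}
 \langle G_af,f\rangle=\int_0^1W^2-(1-a)\Bigl(\int_0^1W\Bigr)^2>0 .
\end{equation}
Hence $\bH$ has an orthonormal basis of eigenfunctions of $G_a$ with positive
eigenvalues. Taking products of such bases shows that each $G_a\otimes G_{a'}$ is
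strictly positive on $\bH\otimes\bH$.
\end{proof}

The rest of this section is not needed for the efficiency theorem. The classical
passage to a differential equation, as in~\cite{AD}, diagonalizes all $G_a$ at
once. For $j\in\bN$ let $\omega_j=\pi j$, and let $\omega_{-j}=\omega_{-j}(a)$ be
the $j$th positive root of
\begin{equation}\label{eq:roots}
 a\,\omega\cos\omega+(1-a)\sin\omega=0 .
\end{equation}

\begin{proposition}\label{prop:spec}
The functions $\cos(2\omega_j\ell)$, $j>0$, and $\sin(2\omega_j\ell)$, $j<0$,
form a basis of eigenfunctions of $G_a$ on $\bH$, with eigenvalues
$1/(4\omega_j^2)$, $j\in\bZ_*$.
\end{proposition}

\begin{proof}
As $G_a$ commutes with the reflection $u\mapsto1-u$, we need only consider
eigenfunctions $f$ that are even or odd about $1/2$. Write the eigenvalue as
$1/(4\omega^2)$, $\omega>0$. By \eqref{eq:deriv}, $f''=-4\omega^2f$, so up to a
factor $f$ is $\cos(2\omega\ell)$ or $\sin(2\omega\ell)$. If such a function
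lies in $\bH$, then $G_af-f/(4\omega^2)$ is affine with integral~$0$. It vanishes
if and only if its derivative at $0$ does, that is,
\[
 (1-a)\int_0^1W=\frac{f'(0)}{4\omega^2}.
\]
The cosine lies in $\bH$ exactly when $\sin\omega=0$, and then both sides
are~$0$. The sine always lies in~$\bH$. It has $f'(0)=2\omega\cos\omega$ and
$\int_0^1W=(\omega\cos\omega-\sin\omega)/(2\omega^2)$, so the condition
becomes~\eqref{eq:roots}.
\end{proof}

\begin{theorem}\label{thm:null}
Under the hypothesis, $nT_n^A$ converges as in \eqref{eq:limit}, with the weights
\begin{align*}
 B:&\quad \frac{36}{\pi^4j^2k^2},\ \ j,k\in\bN; &
 C:&\quad \frac{9}{\pi^4j^2k^2},\ \ j,k\in\bZ_*;\\
 D,E:&\quad \frac{18}{\pi^4j^2k^2},\ \ j\in\bN,\ k\in\bZ_*; &
 F:&\quad \frac{27}{4\omega_j^2\omega_k^2},\ \ j,k\in\bZ_*,\ \ a=\tfrac13 .
\end{align*}
For $\DE$ let $a=\frac12$ and list the numbers
$\rho_{jk}=9/(\omega_j^2\omega_k^2)$, $j,k\in\bZ_*$. The weights are obtained by
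deleting one copy of each element of $\Lambda=\{\rho_{jk}:j,k<0\}$ and adding one
copy of each positive solution $\rho\notin\Lambda$ of
\begin{equation}\label{eq:secular}
 36\sum_{j,k<0}\frac{b_j^2b_k^2}{\rho_{jk}-\rho}=1,
 \qquad\text{where }\ b_j^2=\frac{2}{\omega_j^2(\omega_j^2+2)} .
\end{equation}
\end{theorem}

\begin{proof}
Since $\omega_{-j}(0)=\pi j$ and $\omega_{-j}(1)=\pi(j-\frac12)$, the first five
cases follow from the two propositions. For $\DE$ we use, as in~\cite{BG}, a
perturbation of rank one. As $G_a$ is affine in~$a$,
\[
 6K(\DE)=144\,G_{1/2}\otimes G_{1/2}
        -36\,\langle\,\cdot\,,\ell\otimes\ell\rangle\,\ell\otimes\ell .
\]
Let $e_j$ be the normalized eigenfunctions of $G_{1/2}$ and
$b_j=\langle e_j,\ell\rangle$. For $j>0$ we have $b_j=0$ by parity. For $j<0$ and
$\omega=\omega_j$ we have $\tan\omega=-\omega$, so $f=\sin(2\omega\ell)$
satisfies $\langle f,\ell\rangle=-\omega^{-1}\cos\omega$ and
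$\|f\|_2^2=(1+\cos^2\omega)/2$. This gives the stated value of $b_j^2$.

Thus $e_j\otimes e_k$ is an eigenfunction with eigenvalue $\rho_{jk}$ unless
$j,k<0$. For $\sum_{j,k<0}x_{jk}\,e_j\otimes e_k$ the eigenvalue equation reads
\[
 (\rho_{jk}-\rho)\,x_{jk}=36\,y\,b_jb_k,\qquad y=\sum_{j,k<0}x_{jk}b_jb_k .
\]
If $\rho$ occurs $m\ge1$ times among these $\rho_{jk}$, then $y=0$, and the
solution space has dimension $m-1$. If $\rho>0$ does not occur, then $y$
determines $x$, and a non-zero solution exists exactly when \eqref{eq:secular}
holds.
\end{proof}

These are Theorems~4 and~10 of~\cite{BG}, where the notation is
$\gamma_j=\frac23\,\omega_{-j}(\frac13)^2$ and
$\mu_j=3/\omega_{-j}(\frac12)^2$ respectively.

\section{Efficiencies}\label{sec:eff}

We first find the large deviation rate near $0$ for a general kernel, and then
apply the result to the six tests.

\subsection{Large deviations}

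Let $h$ be as in Section~\ref{subsec:U}. Assume that $h$ is degenerate and
continuous $P_0^4$-almost everywhere, and that $K$ has a positive eigenvalue. Let
$\lambda$ be the largest one. Implied constants depend on $h$ only.

\begin{lemma}\label{lem:entropy}
If $r=H(\mu)\le1$, then $\|\mu-P_0\|=O(r^{1/2})$ and
$\Phi(\mu)\le12\lambda r+O(r^{3/2})$.
\end{lemma}

\begin{proof}
Write $\mu=(1+f)P_0$ and $f=g+w$, with
\[
 g=\frac{f}{1+|f|},\qquad w=\frac{f\,|f|}{1+|f|}.
\]
As $\eta(0)=\eta'(0)=0$ and $\eta''(x)=1/(1+x)$, Taylor's formula gives
$2\eta(x)\ge x^2/(1+|x|)$. Hence $g^2\le|w|\le2\eta(f)$, and so
\[
 \|g\|_2^2\le2r,\qquad \|w\|_1\le2r .
\]
It follows that $\|f\|_1\le\sqrt{2r}+2r$ and
\[
 \langle Kf,f\rangle
 \le\lambda\|g\|_2^2+\|h\|_\infty\|w\|_1\bigl(2\|g\|_1+\|w\|_1\bigr)
 \le2\lambda r+O(r^{3/2}).
\]
Now use \eqref{eq:quad}.
\end{proof}

\begin{proposition}\label{prop:LD}
The non-decreasing function $I(t)=\inf\{H(\mu):\Phi(\mu)\ge t\}$ has the
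following properties.

\smallskip\noindent
\emph{(a)} $I(t)\sim t/(12\lambda)$ as $t\downarrow0$.

\smallskip\noindent
\emph{(b)} $I$ is finite and continuous on some interval $(0,t_0)$.

\smallskip\noindent
\emph{(c)} For $0<t<t_0$, both $-\frac1n\log P_0(V_n\ge t)$ and
$-\frac1n\log P_0(U_n\ge t)$ converge to $I(t)$.
\end{proposition}

\begin{proof}
(a) Choose $\varphi$ with $K\varphi=\lambda\varphi$ and $\|\varphi\|_2=1$. It is
bounded because $h_2$ is, and it has integral $0$ because $K1=0$. For small $s>0$,
therefore, $\mu_s=(1+s\varphi)P_0$ is a probability measure. As $s\downarrow0$ we
have $H(\mu_s)\sim s^2/2$ and, by \eqref{eq:quad}, $\Phi(\mu_s)\sim6\lambda s^2$.
Since $\Phi(\mu_s)$ is continuous in $s$, this gives
$I(t)\le(1+o(1))\,t/(12\lambda)$. Conversely, Lemma~\ref{lem:entropy} gives
$t\le12\lambda I(t)+O(I(t)^{3/2})$ for small~$t$.

\smallskip
(b) By the assumption on $h$, the functional $\Phi$ is weakly continuous at every
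$\mu$ with a density, and in particular wherever $H$ is finite. Fix a small $t>0$
and choose $\mu_n$ with $\Phi(\mu_n)\ge t-1/n$ and $H(\mu_n)\le I(t-)+1/n$. By
compactness there is a limit point $\mu$ with $H(\mu)\le I(t-)$, and then
$\Phi(\mu)\ge t$. Hence $I(t-)=I(t)=H(\mu)$.

For right continuity put $\psi=\varphi-\int\varphi\,d\mu$ and $\nu=\psi\mu$.
By (a) and Lemma~\ref{lem:entropy}, $\|\mu-P_0\|=O(t^{1/2})$. As $\varphi$ is
bounded, also $\|\nu-\varphi P_0\|=O(t^{1/2})$. Therefore
\[
 [\nu,\nu,\mu,\mu]=\langle K\varphi,\varphi\rangle+O(t^{1/2})
 =\lambda+O(t^{1/2}),
\]
which is positive for $t$ below some $t_0>0$. For such $t$ and all small $s>0$,
the measures $\mu\pm s\nu$ are probability measures, and by \eqref{eq:taylor}
\[
 \Phi(\mu+s\nu)+\Phi(\mu-s\nu)
 =2\Phi(\mu)+12s^2[\nu,\nu,\mu,\mu]+O(s^3)>2t .
\]
One of the two thus has $\Phi>t$, and so has entropy at least $I(t+)$. But
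\[
 H(\mu\pm s\nu)
 =\int(1\pm s\psi)\Bigl(\log\frac{d\mu}{dP_0}+\log(1\pm s\psi)\Bigr)\,d\mu
 \ \to\ H(\mu)=I(t)
\]
as $s\downarrow0$, by dominated convergence. Hence $I(t+)=I(t)$.

\smallskip
(c) Let $\Gamma=\{\Phi\ge t\}$, and recall that $\Phi$ is continuous wherever $H$
is finite. A measure of finite entropy in the closure of $\Gamma$ therefore
belongs to $\Gamma$, and one with $\Phi>t$ belongs to the interior of~$\Gamma$.
By Sanov's theorem all limit points of $-\frac1n\log P_0(V_n\ge t)$ lie between
$I(t)$ and $I(t+)=I(t)$. The statement for $U_n$ follows from \eqref{eq:UV}
and~(b).
\end{proof}

\subsection{Bahadur efficiency}

The model is that of~\cite{BG}. Let $\Theta$ be an open interval containing~$0$,
and let $P_\theta$, $\theta\in\Theta$, be distributions on $S$ with uniform
marginals such that
\begin{equation}\label{eq:model}
 P_\theta=(1+\theta q_\theta)P_0,\qquad
 q_\theta\to q\ne0\ \text{ in }L^2(P_0)\ \text{ as }\theta\to0 .
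\end{equation}
The $p$-value $L_n^A$ is the function $t\mapsto P_0(T_n^A\ge t)$ evaluated at the
observed value of $T_n^A$. The sample size needed for power $\beta$ at level
$\alpha$ is
\[
 N_A(\alpha,\beta,\theta)
 =\inf\bigl\{m:\ P_\theta(L_n^A\le\alpha)\ge\beta\ \text{ for all }n\ge m\bigr\}.
\]
With $\lambda_A$ the largest eigenvalue of $K(A)$, put
$\kappa(K(A),q)=\langle K(A)q,q\rangle/\lambda_A$. We can now state and prove the
main result.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:model} and let $A,A'\in\{B,C,D,E,F,\DE\}$. There is a
$\theta_*>0$ such that, for $0<|\theta|<\theta_*$ and $0<\beta<1$, the exact
Bahadur efficiency
\[
 \mathrm{eff}_{A',A}(\theta)
 =\lim_{\alpha\downarrow0}
  \frac{N_A(\alpha,\beta,\theta)}{N_{A'}(\alpha,\beta,\theta)}
\]
exists and does not depend on~$\beta$. The local exact Bahadur efficiency is
\[
 \lim_{\theta\to0}\mathrm{eff}_{A',A}(\theta)
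 =\frac{\kappa(K(A'),q)}{\kappa(K(A),q)}\ \in\ (0,\infty).
\]
\end{theorem}

\begin{proof}
As the marginals are uniform, $q_\theta\in\bH\otimes\bH$ for $\theta\ne0$, and
hence $q\in\bH\otimes\bH$. By Proposition~\ref{prop:kernels},
$\langle K(A)q,q\rangle>0$, and Proposition~\ref{prop:LD} applies to $h=h^A$.
From \eqref{eq:quad} and Proposition~\ref{prop:LD}(a) we get, as $\theta\to0$,
\begin{equation}\label{eq:slope}
 b_A(\theta):=\Phi(P_\theta)\sim6\theta^2\langle K(A)q,q\rangle,\qquad
 c_A(\theta):=2I\bigl(b_A(\theta)\bigr)\sim\theta^2\kappa(K(A),q).
\end{equation}
Fix $\theta\ne0$ so small that $0<b_A(\theta)<t_0$ and $c:=c_A(\theta)>0$.

The rest is Bahadur's classical argument; compare \cite[Theorem~14.22]{vdV}. We
have $T_n^A\to b_A(\theta)$ in $P_\theta$-probability. Since $P_0(T_n^A\ge t)$ is
monotone in $t$, parts (b) and (c) of Proposition~\ref{prop:LD} show that
$-\frac2n\log L_n^A\to c$ in $P_\theta$-probability. With
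$n_\alpha=2c^{-1}\log(1/\alpha)$, the event $L_n^A\le\alpha$ is the event
$-\frac2n\log L_n^A\ge c\,n_\alpha/n$. Let $0<\delta<1$. As $\alpha\downarrow0$,
the probability of this event tends to $1$ uniformly in $n\ge(1+\delta)n_\alpha$,
and to $0$ for $n=\lfloor(1-\delta)n_\alpha\rfloor$. Thus
$N_A(\alpha,\beta,\theta)\sim n_\alpha$. The same holds for $A'$, so
\begin{equation}\label{eq:ratio}
 \mathrm{eff}_{A',A}(\theta)=c_{A'}(\theta)/c_A(\theta),
\end{equation}
and \eqref{eq:slope} completes the proof.
\end{proof}

\begin{remark}
(a) Theorem~\ref{thm:main} contains all of \cite[Theorem~16]{BG}. Besides the
local formula, that theorem states for small $\theta$ that the lower and upper
limits of $N_A/N_{A'}$ lie between
$c_{A',+,\epsilon}(\theta)/c_{A,-,\epsilon}(\theta)$ and
$c_{A',-,\epsilon}(\theta)/c_{A,+,\epsilon}(\theta)$. With $b=b_A(\theta)$, the
constants defined there are the rates
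\[
 c_{A,\pm,\epsilon}(\theta)=\lim_{n\to\infty}-\frac2n\log
 \begin{cases}
   P_0(T_n^A\ge b), & A\in\{B,F,\DE\},\\
   P_0\bigl(V_{\pm,\epsilon,n}\ge b(1\mp b)\bigr), & A\in\{C,D,E\},
 \end{cases}
\]
for certain perturbed statistics with
$V_{-,\epsilon,n}\le V_n\le V_{+,\epsilon,n}$. By Proposition~\ref{prop:LD}(c),
both constants equal $c_A(\theta)$ in the first case. In the second, the
inclusions
\[
 \{V_{-,\epsilon,n}\ge b(1+b)\}\subset\{V_n\ge b\}
 \subset\{V_{+,\epsilon,n}\ge b(1-b)\}
\]
give $c_{A,+,\epsilon}(\theta)\le c_A(\theta)\le c_{A,-,\epsilon}(\theta)$. The
bounds now follow from \eqref{eq:ratio}.

\smallskip
(b) For a simple largest eigenvalue, \cite{NP} also shows that the rate is
analytic in $t^{1/2}$ near~$0$. Our argument does not give this, and the
efficiency theorem does not need it.\brend
\end{remark}

\begin{example}
The Farlie--Gumbel--Morgenstern family has $q=4\,\ell\otimes\ell$. By
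\eqref{eq:form}, $\langle G_a\ell,\ell\rangle=(1+5a)/720$, and the largest
eigenvalue of $G_a$ is $1/(4\omega_{-1}^2)$. Replacing one factor $G_1$ of $K(B)$
by $G_a$ thus multiplies $\kappa$ by $2(1+5a)\,\omega_{-1}(a)^2/(3\pi^2)$. The
local efficiencies with respect to $T^B$ are therefore $2/3$ for $T^D$ and $T^E$,
$4/9$ for $T^C$, and $\bigl(4\omega_{-1}(\frac13)/(3\pi)\bigr)^4\approx0.8906$ for
$T^F$. These agree with the values in~\cite{BG}.\brend
\end{example}

\end{document}
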